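\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\w}{\mathfrak w}
\newcommand{\q}{\mathfrak q}
\newcommand{\Id}{\operatorname{Id}}

\title{Finsler metrics admitting many projective vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in dimension $n\geq3$ a Finsler metric with more than $\frac{n(n-1)}2+1$ independent projective vector fields is, near every point of an open dense set, projectively equivalent to a Riemannian metric or, if $n=4$, to a magnetic Randers metric on a complex space form. The bound is sharp. The result follows from a dichotomy valid for every Finsler metric: near a generic point, either the projective vector fields are Killing fields of a single Riemannian metric, or the geodesics are those of a Riemannian metric. As a consequence, a Finsler metric with more than $n^2-3n+5$ projective vector fields is projectively flat.
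\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a Finsler metric on a connected manifold $M$ of dimension $n$. A second metric is \textit{projectively equivalent} to $F$ if the two have the same oriented, unparametrized geodesics, and $F$ is \textit{projectively flat} if it is locally projectively equivalent to the Euclidean metric. The vector fields whose local flows permute the oriented geodesics of $F$ are called \textit{projective}. They form a Lie algebra $\p(F)$ of dimension at most $n^2+2n$, see \cite{CS}.

The following problem goes back to Lie \cite{Lie}, who posed it for surfaces.

\begin{problem*}
Describe the metrics with a large algebra of projective vector fields.
\end{problem*}

For pseudo-Riemannian surfaces, see \cite{BMM} and the recent completion of the classification in \cite{MMS}. Riemannian metrics in dimension $n\geq 3$ were treated by Solodovnikov \cite{Sol}. Kruglikov and Matveev \cite{KM} proved that a Riemannian metric of nonconstant curvature has $\dim\p\leq n^2-3n+5$, with equality for $S^2\times\R^{n-2}$.

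For Finsler surfaces, Lang \cite{Lang} showed that $\dim\p\geq3$ forces $F$ to be projectively equivalent to a Randers metric near every transitive point. In higher dimensions, the best general bound we know for a Finsler metric that is not projectively flat is $\dim\p\leq n^2-2n+6$, which holds for arbitrary systems of second order ODEs \cite{KT}. More is known about isometries. By Wang's theorem \cite{Wang,MT}, a Finsler metric in dimension $n\neq2,4$ with more than $\frac{n(n-1)}2+1$ independent Killing fields is Riemannian.

Our main result extends Lang's theorem to all dimensions. The threshold turns out to be the same as Wang's.

\begin{thm}\label{thm1}
Let $n\geq3$ and $\dim\p(F)>\frac{n(n-1)}2+1$. Then near every point of an open dense set, $F$ is projectively equivalent to one of the following:
\begin{itemize}
\item a Riemannian metric;
\item a Randers metric $\sqrt g+\beta$, where $n=4$, $g$ is a K\"ahler metric of constant holomorphic sectional curvature, and $d\beta$ is a nonzero constant multiple of the K\"ahler form. In this case $\dim\p(F)=8$.
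\end{itemize}
For every $n\geq3$ there is a Finsler metric with $\dim\p=\frac{n(n-1)}2+1$ that is not projectively equivalent to a Randers or Riemannian metric on any open set.
\end{thm}

For $n=2$ the hypothesis would read $\dim\p\geq3$, as in \cite{Lang}. Theorem \ref{thm1} follows from a statement that needs no assumption on the size of $\p(F)$.

\begin{thm}\label{thm2}
Let $F$ be any Finsler metric in dimension $n\geq3$. Every point of an open dense set has a neighborhood on which at least one of the following holds:
\begin{enumerate}
\item all elements of $\p(F)$ are Killing fields of one Riemannian metric;
\item $F$ is projectively equivalent to a Riemannian metric.
\end{enumerate}
\end{thm}

So at generic points, Lie's problem for algebras that are not algebras of Riemannian Killing fields reduces to the Riemannian problem. We also obtain the sharp gap.

\begin{cor*}
If $n\geq3$ and $F$ is not projectively flat, then $\dim\p(F)\leq n^2-3n+5$. The bound is attained, and every metric attaining it is locally projectively equivalent to a Riemannian metric on an open dense set.
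\end{cor*}

\textbf{Setup.} All objects are $C^\infty$, and $n\geq3$. Finsler metrics are smooth and strongly convex on the whole of $TM\setminus0$, and need not be reversible. We write $V=T_xM$. To \textit{shrink} an open set $U$ means to replace it by a nonempty open subset.

The \textit{isotropy algebra} $\p_x$ consists of the fields in $\p(F)$ that vanish at $x$, and it acts on $V$ by linearization. We call it \textit{bounded} if it preserves an inner product on $V$. Otherwise it generates an unbounded subgroup of $GL(V)$.

A projective field that vanishes on an open set vanishes identically. Indeed, it is tangent to every geodesic meeting that set, and each point near the set lies on two such geodesics with different tangent lines.

\textbf{Structure of the proof.} Bounded isotropy leads to the first alternative of Theorem \ref{thm2}. The work lies in the unbounded case, which takes three steps. The first two are carried out in section \ref{sec2}.

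\begin{lem}\label{lem1}
If $\p_x$ is unbounded at every point of a coordinate neighborhood $U$, then the geodesics of $F$ in $U$ are those of a torsion-free affine connection $\nabla$ with a parallel volume form.
\end{lem}

Let $W$ be the projective Weyl tensor of $\nabla$. For a symmetric bilinear form $P$ on $U$, define a connection on $\T=TU\oplus\R$ by
$$\nabla^P_a(v,s)=\big(\nabla_av+sa,\ a(s)-P(a,v)\big).$$
Its curvature is $\Omega(a,b)(v,s)=\big(R(a,b)v,\,-C(a,b;v)\big)$, where
\begin{equation}\label{RC}
\begin{aligned}
R(a,b)v&=R^\nabla(a,b)v-P(b,v)a+P(a,v)b,\\
C(a,b;v)&=(\nabla_aP)(b,v)-(\nabla_bP)(a,v).
\end{aligned}
\end{equation}

\begin{lem}\label{lem2}
In the situation of Lemma \ref{lem1}, suppose that $W$ vanishes nowhere. After shrinking $U$, there are a form $P$ and a nowhere vanishing vector field $e$ such that $\Omega(e,\cdot)=0$.
\end{lem}

The third step, in section \ref{sec3}, uses no symmetry at all.

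\begin{lem}\label{lem3}
Suppose the geodesics of $F$ in $U$ are those of a torsion-free connection $\nabla$ with a parallel volume form, and that $W$ vanishes nowhere. Suppose that $\Omega(e,\cdot)=0$ for some $P$ and some nowhere vanishing $e$. Then, after shrinking $U$, the metric $F$ is projectively equivalent to a Riemannian metric.
\end{lem}

Lemma \ref{lem3} is a projective counterpart of Szab\'o's theorem that Berwald connections are Riemannian \cite{Sz}. Averaging is not available here, because the holonomy group of $\nabla^P$ need not be compact. Instead we show that the holonomy preserves the Crofton density of $F$, and use this to determine its noncompact part. Crofton densities are the tool of Pogorelov \cite{Pog} for Hilbert's fourth problem, and of \'Alvarez Paiva and Berck \cite{AB} for surfaces with prescribed geodesics. The idea of adapting the projective tractor connection to a nullity of $W$ is taken from Gover and Matveev \cite{GM}.

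Section \ref{sec4} assembles the proofs of the theorems and constructs the examples.

\textbf{Scope.} The theorems give no description at points outside the open dense set. We also do not decide whether, for $n\geq 3$, every Finsler metric with the geodesics of an affine connection is locally projectively equivalent to a Riemannian one. Lemma \ref{lem3} proves this only under its hypothesis on $\Omega$.

\section{Geodesics with unbounded isotropy}\label{sec2}

We use standard facts from \cite{Shen}: the projective invariance of the Douglas and Weyl tensors, the fact that both vanish exactly for projectively flat sprays when $n\geq3$, and the transformation of the curvature under a projective change.

\subsection{The Douglas tensor and proof of Lemma \ref{lem1}}

Let $G^i(x,y)$ be the spray coefficients of $F$, and put $\hat G=G-\frac1{n+1}\frac{\partial G^k}{\partial y^k}\,y$. The Douglas tensor $D$ is the third derivative of $\hat G$ in $y$. If $\hat G$ is quadratic in $y$, it defines a torsion-free connection with the geodesics of $F$, and the coordinate volume form is parallel. So it suffices to show that $\hat G$ is quadratic at each $x\in U$.

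Fix a Euclidean norm on $V$. By assumption there are $\gamma_j\in GL(V)$ preserving $D$ with $|\gamma_j^{-1}|\to\infty$. Choose unit vectors $a_j$ with $|\gamma_ja_j|=|\gamma_j^{-1}|^{-1}$. Passing to a subsequence, we may assume $a_j\to a$ and $\gamma_j/|\gamma_j|\to\pi\neq0$. The tensor $D$ is smooth on $V\setminus0$ and homogeneous of degree $-1$. Hence, for $y\notin\ker\pi$ and $b\in V$,
$$|D_y(a_j,a_j,b)|=\big|\gamma_j^{-1}D_{\gamma_jy}(\gamma_ja_j,\gamma_ja_j,\gamma_jb)\big|\leq\mathrm{const}\cdot\frac{|\gamma_j|}{|\gamma_jy|\,|\gamma_j^{-1}|}\longrightarrow0 .$$
By continuity, $\partial_a^2\hat G$ is a constant $2c$ on $V\setminus0$. For $y\notin\R a$ and $\varepsilon>0$ it follows that
$$\hat G(a+\varepsilon y)=\varepsilon^2\hat G(y+a/\varepsilon)=c+\varepsilon\,\partial_a\hat G(y)+\varepsilon^2\hat G(y).$$
Since $\hat G$ is smooth at $a$, we get $\hat G(y)=\frac12d^2\hat G_a(y,y)$, which is quadratic. \qed

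\subsection{Nullity of the Weyl tensor}

For the rest of section \ref{sec2} and in section \ref{sec3}, $F$ has the geodesics of $\nabla$. This is expressed by the Rapcs\'ak equations
\begin{equation}\label{rap}
\nabla_aF_{y^b}=\nabla_bF_{y^a},
\end{equation}
where $\nabla$ denotes the horizontal derivative on $TU$. They are linear and are also satisfied by $F(x,-y)$. We replace $F$ by $F(x,y)+F(x,-y)$, and so \textit{assume that $F$ is reversible}.

Fix $x$. Let $R(a,b)c$ be a tensor on $V$ that is skew in $a,b$ and satisfies the first Bianchi identity. Put $R_{y,w}z=\frac12\big(R(z,y)w+R(z,w)y\big)$ and $R_y=R_{y,y}$. Then
\begin{equation}\label{polar}
R_{y,w}z+R_{w,z}y+R_{z,y}w=0,\qquad R(a,b)c=\tfrac23\big(R_{b,c}a-R_{a,c}b\big).
\end{equation}
Every quadratic family of endomorphisms $R_y$ with $R_yy=0$ arises in this way. Call $R$ \textit{admissible} if
\begin{equation}\label{adm}
R_yz=R^\nabla_yz+\varphi(y,y)z-\varphi(y,z)y
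\end{equation}
for some bilinear form $\varphi$. The Weyl tensor $W$ is the unique trace-free admissible tensor.

The Hessian $h_y=d^2F_y$ is an inner product on $V/\R y$. For admissible $R$, the operator $\bar R_y$ induced by $R_y$ on $V/\R y$ differs by a scalar from the one induced by the Riemann curvature of $F$. Therefore
\begin{equation}\label{sa}
\bar R_y\text{ is self-adjoint with respect to }h_y\text{ for all }y\neq0 .
\end{equation}

The \textit{nullity} of $R$ is $N=\{e\in V\mid R(e,\cdot)=0\}$. By the Bianchi identity, $R(\cdot,\cdot)e=0$ for $e\in N$. By (\ref{polar}), $e\in N$ if and only if $R_{e,w}=0$ for all $w$.

\begin{lem}\label{lem4}
There is at most one admissible tensor $R$ with nullity $N\neq0$. It is an algebraic curvature tensor for an inner product $g$ on $V$, and its values span $N^\perp$. If $W\neq0$, then $\dim N^\perp\geq2$.
\end{lem}

\begin{proof}
Differentiate $h_y(R_ya,b)=h_y(R_yb,a)$ in the direction $c$ and sum cyclically over $a,b,c$. The third derivatives of $F$ cancel, and (\ref{polar}) gives
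$$h_y(R(a,b)y,c)+h_y(R(b,c)y,a)+h_y(R(c,a)y,b)=0 .$$
Take $c=e\in N\setminus0$. Then the function $f(y)=dF_y(R(a,b)y)$ satisfies $\partial_ef=0$ and $f(e)=0$. For $y\notin\R e$, homogeneity gives $f(y)=tf(e+y/t)\to df_e(y)$ as $t\to\infty$. So $f$ is linear. It is also even, hence zero.

Thus every $R(a,b)$ preserves the norm $F$, and with it the Binet--Legendre inner product $g$ of $F$ \cite{MT}. So $R$ is an algebraic curvature tensor for $g$, and by pair symmetry its values span $N^\perp$. If $W\neq0$, then $R\neq0$, so that $\dim N^\perp\geq2$.

Let $R'$ be another admissible tensor with a nullity vector $e'\neq0$. It is a curvature tensor for the same $g$. Hence $R'_y-R_y=\varphi(y,y)\Id-y\otimes\varphi(y,\cdot)$ is $g$-symmetric for all $y$, which forces $\varphi=Bg$ for a constant $B$. The sectional curvatures of $R$ and $R'$ therefore differ by $B$. Both vanish on a plane containing $e$ and $e'$, so $B=0$.
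\end{proof}

A noncompact real algebraic group contains a one-parameter subgroup $e^{tA}$ of one of the following two types. To each we attach a subspace $E\neq0$.
\begin{itemize}
\item[(h)] $A$ is diagonalizable with largest eigenvalue $\lambda>0$, and $E$ is the corresponding eigenspace.
\item[(n)] $A^r\neq0=A^{r+1}$ for some $r\geq1$, and $E=A^rV$.
\end{itemize}

\begin{lem}\label{lem5}
If $W\neq0$ is preserved by such a subgroup, then $E$ lies in the nullity of an admissible tensor.
\end{lem}

\begin{proof}
\textit{Step 1: $\bar W_e=0$ for $e\in E\setminus0$, and $W_yE\subseteq E+\R y$ for all $y$.}
Put $\gamma_t=e^{tA}$. As $t\to\infty$ we have $|\gamma_t|\to\infty$, and $\gamma_t/|\gamma_t|$ converges to a map with image $E$. By (\ref{sa}) and compactness of the unit sphere, the norm of $\bar W_y$ is at most a fixed multiple of its spectral radius. The spectrum of $\bar W_{\gamma_ty}$ does not depend on $t$. Hence, for each $y$, the norm of $\bar W_{\gamma_ty}$ is bounded for $t\in\R$. Dividing by $|\gamma_t|^2$ gives the first claim.

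For $u\in V$ put $z_t=\gamma_tu/|\gamma_t|$. Then
$$\gamma_{-t}W_yz_t=|\gamma_t|^{-1}W_{\gamma_{-t}y}u\in\R\gamma_{-t}y+O(|\gamma_t|^{-1}).$$
Applying $\gamma_t$ and letting $t\to\infty$ gives the second claim. Note that $E\neq V$, since $W\neq0$.

\textit{Step 2: normalization.}
For $z\in E$, the quadratic map $y\mapsto W_yz \bmod E$ takes each $y$ to a multiple of $y\bmod E$. So there is a unique bilinear form $\psi$ on $V\times E$ such that
$$S_0(y)z:=W_yz-\psi(y,z)y\in E\qquad(y\in V,\ z\in E).$$
We write $S_0(y,w)\in\operatorname{End}E$ for the polarization. Since $\gamma_t$ acts on $E$ by scalars,
\begin{equation}\label{S0}
S_0(Ay,w)+S_0(y,Aw)=0 .
\end{equation}
In both cases (h) and (n) this gives $S_0(E,E)=0$. For $y\notin E$, the operator $S_0(y)$ is the restriction of $\bar W_y$ to the image of $E$ in $V/\R y$. So $S_0(y)$ is diagonalizable over $\R$ for every $y$.

Extend $\psi$ to $V\times V$ and put $R_y=W_y+\psi(y,y)\Id-y\otimes\psi(y,\cdot)$. This tensor is admissible, and all $R_{y,w}$ preserve $E$. For $e\in E$ we have $\bar R_e=\psi(e,e)\Id$, while $R_ew=-2R_{e,w}e\in E$ for all $w$. As $E\neq V$, we get $\psi(e,e)=0$. Hence $R_ew=\beta(e,w)e$ for a bilinear form $\beta$ on $E\times V$, and $\beta(E,E)=0$ because $R_e|_E=S_0(e)=0$. We may therefore add $\beta$ to $\psi$ on $E\times V$ without changing $\psi$ on $V\times E$. After this change,
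$$R_e=0\quad\text{and}\quad R_{e,w}e=0\qquad(e\in E,\ w\in V).$$

Fix $e\in E\setminus0$, and let $L_w$ be the operator induced by $R_{e,w}$ on $V/\R e$. Apply (\ref{sa}) at $y=e+\varepsilon w$, divide by $\varepsilon$ and let $\varepsilon\to0$. This shows that $L_w$ is self-adjoint for $h_e$. It preserves $\bar E=E/\R e$, and hence the orthogonal complement $Q$ of $\bar E$.

\textit{Step 3: $L_w$ vanishes on $Q$.}
By (\ref{polar}), $L_wz+L_zw\in\bar E$. If $w\in\bar E$ and $z\in Q$, this gives $L_wz\in\bar E\cap Q=0$. For $w,z,z'\in Q$, it shows that $h_e(L_wz,z')$ is skew in $w,z$. This expression is also symmetric in $z,z'$, so it vanishes.

\textit{Step 4: $L_w$ vanishes on $\bar E$.}
Let $S(e,w)=R_{e,w}|_E$, where $e$ now varies in $E$. This operator differs from $S_0(e,w)$ by a scalar and kills $e$. Hence it vanishes whenever $S_0(e,w)$ does, and $S(e,w)e'=-S(e',w)e$.

In case (h), by (\ref{S0}) we need only consider $w$ with $Aw=-\lambda w$. Then $2S_0(e,w)=S_0(e+w)$, so $S(e,w)$ is diagonalizable for every $e\in E$. If $S(e,w)e'=\nu e'$, then $S(e',w)$ maps $e$ to $-\nu e'$ and kills $e'$. Diagonalizability forces $\nu e'=0$. So $S(e,w)=0$.

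In case (n), (\ref{S0}) gives $S_0(A^ru,w)=(-1)^rS_0(A^rw,u)$. So $S(e,w)$ depends only on $e$ and $A^rw$, and we may define a trilinear map on $E$ by $T(e,A^rw,e'')=S(e,w)e''$. It is skew in the first and third arguments.

We claim that $S(e,u)=0$ if $e=A^ru$. For odd $r$, already $S_0(e,u)=0$. For even $r$, we have $S_0(e,u)=\pm S_0(A^{r/2}u)$, so $S(e,u)$ is diagonalizable. Moreover, for $e''=A^ru''$, the operators $S(e'',u)$ and $S(e,u'')$ differ by a scalar, so that $S(e,u)e''=-S(e'',u)e\in\R e$. Thus $S(e,u)^2=0$, and the claim follows.

Consequently $T$ is totally skew. Suppose that $L_we''=\nu e''$ in $\bar E$, where $e'=A^rw$ and $e''=A^rw''$. Then $L_{w''}$ maps $e'$ to $-\nu e''$ and kills $e''$. As it is self-adjoint, $\nu e''=0$ in $\bar E$. So $L_w=0$ on $\bar E$.

\textit{Step 5.}
We now have $R_{e,w}z=\chi(w,z)e$ for a bilinear form $\chi$ with $\chi(e,\cdot)=\chi(\cdot,e)=0$. The admissible tensor $R'_y=R_y+2\chi(y,y)\Id-2y\otimes\chi(y,\cdot)$ satisfies $R'_{e,w}=0$ for all $w$. So $e$ lies in its nullity. By Lemma \ref{lem4}, $R'$ does not depend on $e$.
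\end{proof}

\subsection{Proof of Lemma \ref{lem2}}

At every $x\in U$ the stabilizer of $W$ in $GL(V)$ is a noncompact algebraic group. By Lemmas \ref{lem4} and \ref{lem5} there is a unique admissible tensor $R$ with nullity $N\neq0$. By uniqueness, $R$ is invariant under $\p(F)$ and is a semialgebraic function of $W$. A semialgebraic function is smooth on each stratum of a finite stratification. So, after shrinking $U$, we may assume that $R$ is smooth and that $\dim N$ is constant.

Both $R(a,b)$ and $R^\nabla(a,b)$ are trace-free. By (\ref{polar}) and (\ref{adm}), the trace of their difference is a nonzero multiple of $\varphi(a,b)-\varphi(b,a)$. So $\varphi$ is symmetric, and (\ref{RC}) holds with $P=-\varphi$. It remains to show that $C(e,\cdot\,;\cdot)=0$ for $e\in N$.

\textit{Case $\dim N\geq2$.} The second Bianchi identity for $\nabla$ reads
$$\sum_{\mathrm{cyc}(a,b,c)}(\nabla_aR)(b,c)d=\sum_{\mathrm{cyc}(a,b,c)}C(b,c;d)\,a .$$
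Taking for $a,b$ independent local sections $e,e'$ of $N$, we obtain
$$R([e',e],c)d=C(e',c;d)e+C(c,e;d)e'+C(e,e';d)c .$$
Let $c\in N^\perp\setminus0$. The left side lies in $N^\perp$, so $C(e,c;d)=0$. Pairing the remaining terms with $d$ gives $C(e,e';d)\,g(c,d)=0$ for all $d$. Hence $C(e,e';\cdot)=0$ as well.

\textit{Case $\dim N=1$.} A projective transformation changes $\nabla_ab$ by a term $\Upsilon(a)b+\Upsilon(b)a$, where $\Upsilon$ is closed because both connections have parallel volume forms. Then $P$ changes to $P-\nabla\Upsilon+\Upsilon\otimes\Upsilon$, and $C(a,b;v)$ changes to $C(a,b;v)+\Upsilon(R(a,b)v)$. So the restriction $C_N$ of $C$ to $N\times V\times V$ is invariant under $\p_x$.

The joint stabilizer of $W$ and $C_N$ is therefore a noncompact algebraic group, and it contains a subgroup $e^{tA}$ of type (h) or (n). The operator $A$ preserves $N$, and also $N^\perp$, which is the span of the values of $R$. By Lemma \ref{lem5}, $E=N$. Type (n) is impossible, since then $AN=0$ and so $E\subseteq AV\subseteq N^\perp$. In type (h), $A$ has no negative eigenvalue, for otherwise Lemma \ref{lem5} applied to $-A$ would give a second eigenspace in $N$. For $e\in N$ and eigenvectors $a,c$ with eigenvalues $\lambda_a,\lambda_c\geq0$, invariance gives $(\lambda+\lambda_a+\lambda_c)\,C(e,a;c)=0$. Hence $C_N=0$. \qed

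\section{Construction of the Riemannian metric}\label{sec3}

In this section we prove Lemma \ref{lem3}. Let $o=(0,1)\in\T$. We identify $\T/\R o$ with $TU$, and the annihilator $o^\perp\subset\T^*$ with $T^*U$.

Let $\h_x$ be the span of the values at $x$ of the endomorphisms $\Omega(a,b)$ and their iterated covariant derivatives. We shrink $U$ to a ball on which $\dim\h_x$ and $\dim\h_xo$ are constant. Then $\h_x$ is the holonomy algebra of $\nabla^P$ on $U$, see \cite[Chapter II]{KN}. We fix $x$, write $\T$ and $\h$ for the fibers at $x$, and let $H$ be the connected group with Lie algebra $\h$.

Since $\Omega$ is trace-free, $\h\subseteq\mathfrak{sl}(\T)$. The tensor $R$ has $e$ in its nullity $N$, so Lemma \ref{lem4} applies. Differentiating $\Omega(b,c)o=0$ in the direction $a$ shows that $R(b,c)a$ lies in the image of $\h o$ in $V$. Hence
\begin{equation}\label{moves}
\text{the image of $\h o$ in $V$ contains $N^\perp$, and $\dim N^\perp\geq2$.}
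\end{equation}

Our goal is an $\h$-invariant quadratic form on $\T^*$ that is positive definite on $o^\perp$.

\subsection{The Crofton density}

Take the fiberwise Fourier transform of the reversible metric $F$ with respect to the parallel volume form. On $T^*U\setminus0$ it is a smooth even function, homogeneous of degree $-n-1$. A constant multiple $\mu$ of it satisfies
$$F(y)=\int_{S^{n-1}}|\xi(y)|\,\mu(\xi)\,d\xi,\qquad h_y(z,z)=\frac2{|y|}\int_{S^{n-1}\cap y^\perp}\xi(z)^2\mu(\xi)\,d\xi$$
in any unimodular basis, see \cite{Kol}. The function $\mu$ may change sign. However, since $h_y$ is positive, $\mu$ does not vanish identically on any hyperplane $y^\perp$.

The Fourier transform commutes with parallel transport, so (\ref{rap}) becomes $\xi_b\nabla_a\mu=\xi_a\nabla_b\mu$. That is,
\begin{equation}\label{first}
\nabla_a\mu(\xi)=0\quad\text{whenever }\xi(a)=0 .
\end{equation}

\begin{lem}\label{lem6}
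Let $\xi\in o^\perp\setminus0$, and let $\gamma(t)$ be a smooth path in $H$ with $\gamma(0)=\Id$ and $\xi(\gamma(t)o)=0$ for all $t$. Then $\mu(\xi\circ\gamma(t))$ is constant.
\end{lem}

\begin{proof}
It suffices to show that $d\mu_\xi(\xi\circ X)=0$ whenever $X\in\h$ and $\xi\in o^\perp\setminus0$ satisfy $\xi(Xo)=0$.

The dual connection on the bundle $\T^*$ is
$$\nabla^P_a(\xi,\tau)=\big(\nabla_a\xi+\tau P(a,\cdot),\ a(\tau)-\xi(a)\big).$$
Let $\mathcal D$ be its horizontal distribution. At a point $(\xi,0)$, the horizontal lift of $a$ is tangent to the hypersurface $\{\tau=0\}=T^*U$ exactly if $\xi(a)=0$. In that case it is the $\nabla$-horizontal lift, and it annihilates $\mu$ by (\ref{first}).

Suppose first that $\xi(e)\neq0$. Then the horizontal lift $\hat e$ of $e$ is transversal to the hypersurface. Extend $\mu$ to a function $\tilde\mu$ near $(\xi,0)$ that is constant along $\hat e$. Along the hypersurface, $\tilde\mu$ is annihilated by $\mathcal D$. The flow of $\hat e$ preserves $\mathcal D$, because $\Omega(e,\cdot)=0$. So $\tilde\mu$ is annihilated by $\mathcal D$ on a whole neighborhood, and hence by all iterated brackets of horizontal lifts. On the fiber over $x$ these give the action of $\h$, and the claim follows.

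If $\xi(e)=0$, we argue by continuity. Let $v$ be the image of $Xo$ in $V$. Unless $v$ is a nonzero multiple of $e$, we can approximate $\xi$ by covectors in $v^\perp$ that do not vanish on $e$. If $v$ is such a multiple, we first replace $X$ by $X+\varepsilon Y$, where the image of $Yo$ is a nonzero vector in $N^\perp\cap\ker\xi$. Such a $Y\in\h$ exists by (\ref{moves}).
\end{proof}

Call $\xi\in o^\perp\setminus 0$ \textit{good} if $\mu(\xi)\neq0$. Since $\mu$ has negative degree, its nonzero level sets are bounded. We obtain two properties.
\begin{itemize}
\item[(G1)] For every $y\in\T$, the good covectors that vanish on $y$ form a nonempty open subset of $o^\perp\cap y^\perp$.
\item[(G2)] If $\xi$ is good and $\gamma(t)$ is as in Lemma \ref{lem6}, then $\xi\circ\gamma(t)$ is bounded.
\end{itemize}

\subsection{Decomposition of the holonomy algebra}

Let $\kk=\{X\in\h\mid Xo\in\R o\}$. We call a linear Lie algebra \textit{compact} if it generates a relatively compact group.

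\begin{lem}\label{lem7}
The algebra $\kk$ is compact and kills $o$. There are a decomposition $\T=\T_0\oplus V_1\oplus\dots\oplus V_m$ with $o\in\T_0$, and ideals $\kk_i$ of $\kk$, with the following properties.
\begin{enumerate}
\item $\kk_i$ acts irreducibly and nontrivially on $V_i$ and kills the other summands.
\item The map $X\mapsto Xo$ takes $\w_i:=\kk_i+[\kk_i,\h]$ onto $V_i$, with kernel $\kk_i$.
\item The subalgebras $\h_i$ generated by the $\w_i$ commute with each other and span $\h$. Each $\h_i$ kills $V_j$ for $j\neq i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem6}, the group generated by $\kk$ preserves $\mu$ on $o^\perp$. It thus preserves the bounded set $\{|\mu|>1\}$, which is open and nonempty. So $\kk$ acts on $V=\T/\R o$ by skew-symmetric maps for some inner product. Since its elements are trace-free on $\T$, they kill $o$.

The nilpotent part of $X\in\kk$ has the form $X_n=o\otimes\zeta$ with $\zeta(o)=0$. It normalizes $\h$, because $\operatorname{ad}X_n$ is a polynomial in $\operatorname{ad}X$. By (\ref{moves}) there is $Y\in\h$ with $Yo\notin\R o$. The bracket $[X_n,Y]$ maps $o$ to $\zeta(Yo)o$, so it lies in $\kk$, and $\zeta(Yo)=0$. On $V$ it acts as the nilpotent map $-Yo\otimes\zeta$, which must be skew-symmetric. Hence $\zeta=0$. So all elements of $\kk$ are semisimple with imaginary eigenvalues, and $\kk$ acts faithfully on $V$. It follows that $\kk$ is compact.

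Choose $\kk$-invariant decompositions $\h=\kk\oplus\mathfrak m$ and $\T=\h o\oplus\Sigma$ with $o\in\Sigma$. For $s\in\Sigma$ near $o$, the space $\mathfrak ms$ is a complement of $\Sigma$, while $\kk s\subseteq\Sigma$. So the stabilizer of $s$ in $\h$ is contained in $\kk$.

Transport the vectors $o$ from nearby points to $x$ along radial paths. Since $\nabla^P_ao=(a,0)$, the resulting vectors $o'$ and their multiples fill a neighborhood of $o$. Their stabilizers all have dimension $\dim\kk$, by the choice of $U$. Hence $\kk$ kills $\Sigma$. Moreover, each $o'$ has the form $\gamma s$ with $\gamma\in H$, where $s\in\Sigma$ has stabilizer $\kk$, and $\T/\R s\cong V$ as $\kk$-modules.

Let $\kk_0$ be the span of the values of all algebraic curvature tensors on $V$ with values in $\kk$. It is an ideal of $\kk$. The curvature at a nearby point, transported to $x$ and conjugated by $\gamma^{-1}$, is such a tensor on $\T/\R s$, so its values lie in $\kk_0$. By the Ambrose--Singer theorem, $\h$ is generated by $\kk_0$ as an ideal.

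Let $\T_0$ be the subspace killed by $\kk_0$, and split its invariant complement into irreducible summands $V_i$, which we also regard as subspaces of $V$. We argue as in the proof of the de Rham theorem. By pair symmetry, a curvature tensor with values in $\kk_0$ vanishes on pairs of vectors from different summands. By the Bianchi identity, its value on a pair of vectors from $V_i$ kills the other summands. So $\kk_0=\bigoplus\kk_i$ as in (1). Since $\kk$ kills $\Sigma$, each $V_i$ lies in $\h o$. The space $[\kk_i,\h]$ is the sum of the nontrivial irreducible $\kk_i$-submodules of $\h$, and $\h/\kk\cong\h o$. This gives (2).

In particular, no irreducible $\kk_0$-submodule of $\h$ is nontrivial for both $\kk_i$ and $\kk_j$ when $i\neq j$. Hence $[\w_i,\w_j]=0$. The space $\w_i$ commutes with $\kk_j$, so it preserves $V_j$. It acts on $V_j$ by zero, because $\kk_i$ does and $\w_i=\kk_i+[\kk_i,\w_i]$. Finally, $\h$ is spanned by the $\w_i$ and the centralizer of $\kk_0$, and this centralizer normalizes each $\w_i$. So $\sum\h_i$ is an ideal containing $\kk_0$, and it equals $\h$.
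\end{proof}

\subsection{The noncompact factors}

\begin{lem}\label{lem8}
If $\h_i$ is not compact, then it is generated by $\kk_i$ and by operators $X_v$, $v\in V_i$, of the form
\begin{equation}\label{Xv}
X_vu=\ell_i(u)\,v\quad(u\in\T_0),\qquad X_vw=\langle v,w\rangle\,q_i\quad(w\in V_i).
\end{equation}
Here $\langle\,,\rangle$ is a $\kk_i$-invariant inner product on $V_i$, and $\ell_i\in\T_0^*$ and $q_i\in\T_0$ satisfy $\ell_i(o)=1$ and $\ell_i(q_i)\geq0$.
\end{lem}

\begin{proof}
Any $\kk_i$-invariant complement of $\kk_i$ in $\w_i$ has the form $\{X_v\mid v\in V_i\}$, where $X_vo=v$ and $v\mapsto X_v$ is equivariant. For $u\in\T_0$ we then have $X_vu=\alpha(u)v$, where $\alpha(u)$ lies in the commutant of $\kk_i$ on $V_i$. By Schur's lemma this commutant is a division algebra, and its symmetric elements are scalars. Also $\alpha(o)=\Id$. Let $\mathfrak r$ be the radical of $\h_i$.

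\textit{Case 1: $[\kk_i,\mathfrak r]\neq0$.} The ideal $\mathfrak n=[\h_i,\mathfrak r]$ consists of nilpotent operators, so it meets $\kk$ trivially. We may therefore take $[\kk_i,\mathfrak r]\subseteq\mathfrak n$ as our complement. The subspaces $\mathfrak n^k\T$ are $\kk_i$-invariant and decrease to zero, and $V_i$ is the only nontrivial irreducible summand of $\T$ for $\kk_i$. Considering the last of these subspaces that contains $V_i$, we find
$$B(v,w):=X_vw\in\T_0\quad\text{and}\quad X_aB(v,w)=0\qquad(a,v,w\in V_i).$$

Let $Z=[X_v,X_w]$. It kills $V_i$ and the values of $B$, and $Zo=B(v,w)-B(w,v)$. Suppose that $Zo\neq0$. Then $Zo\notin\R o$, since $X_aZo=0$. So there is a good $\xi$ with $\xi(Zo)\neq0$, and we may assume that $\xi(B(v,w))\neq0$. For $\gamma(t)=e^{s(t)Z}e^{tX_v}$ we have $\gamma(t)o=e^{tX_v}o+s(t)Zo$, and we choose $s(t)$ such that $\xi(\gamma(t)o)=0$. But $\xi(\gamma(t)w)=\xi(w)+t\,\xi(B(v,w))$ is unbounded, contrary to (G2).

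So $Z$ is a nilpotent element of $\kk$, and $Z=0$. In particular $B$ is symmetric, and by invariance $B(v,w)=\langle v,w\rangle q_i$ for some $q_i\in\T_0$.

Suppose that some $\alpha(u)$ has a skew part $J\neq0$. From $0=[X_v,X_w]u=2\langle v,Jw\rangle q_i$ we get $q_i=0$. Take a good $\xi$ that is nonzero on $V_i$, and $a\in V_i$ with $\xi(a)=0\neq\xi(Ja)$. Then $\xi(e^{tX_a}o)=0$, while $\xi(e^{tX_a}u)=\xi(u)+t\,\xi(Ja)$ is unbounded. This again contradicts (G2). Hence $\alpha=\ell_i\cdot\Id$, and (\ref{Xv}) holds with $\ell_i(q_i)=0$.

\textit{Case 2: $[\kk_i,\mathfrak r]=0$.} The $\kk_i$-module $[X_{V_i},\mathfrak r]\subseteq\mathfrak r$ is both trivial and a sum of copies of $V_i$, so it is zero. Thus $\mathfrak r$ is central, and $\h_i=\mathfrak r\oplus\mathfrak s$ with $\mathfrak s$ semisimple. The $X_v$ lie in $\mathfrak s$, so $\h_i=\kk_i+\mathfrak s$. Each element of $\mathfrak r$ is then the difference of an element of $\kk_i$ and its $\mathfrak s$-component. These commute and are semisimple with imaginary eigenvalues, so $\mathfrak r$ is compact.

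A suitable Cartan decomposition of $\mathfrak s$ now gives $\h_i=\uu\oplus\q$ with $\mathfrak r+\kk_i\subseteq\uu$. It also gives an inner product on $\T$ for which $\uu$ is skew-symmetric and $\q$ is symmetric, see \cite{Kna}. If $[\kk_i,\q]=0$, then $\w_i\subseteq\uu$ and $\h_i$ is compact. So $[\kk_i,\q]\neq0$. This space meets $\kk$ trivially, and we take it as our complement.

Then $\uu$ is the sum of $\kk_i$ and a subspace commuting with $\kk_0$. So $\uu$ preserves $V_i$ and $\T_0$, and normalizes $X_{V_i}$. It follows that $\uu+X_{V_i}$ is a subalgebra, whence $\q=X_{V_i}$.

Let $\T_1$ be the orthogonal complement of $\ker\alpha$ in $\T_0$, and write $o=o_1+o_2$ with $o_1\in\T_1$ and $o_2\in\ker\alpha$. The algebra $\h_i$ kills $\ker\alpha$ and preserves $V_i\oplus\T_1$. Put $\Pi=o^\perp\cap o_1^\perp$. For $\xi\in\Pi$ and $\gamma$ in the group of $\h_i$, we have $\xi(\gamma o)=\xi(\gamma o_1)$. By (G1), given finitely many vectors of $V_i\oplus\T_1$ outside $\R o_1$, there is a good $\xi\in\Pi$ that vanishes on none of them.

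\textit{We claim that $\dim\T_1=1$.} For $u,u'\in\T_1$ we have
$$\langle[X_v,X_w]u,u'\rangle=\langle\alpha(u)w,\alpha(u')v\rangle-\langle\alpha(u)v,\alpha(u')w\rangle .$$
If this vanishes for all $v,w$, then $\alpha(u')^T\alpha(u)$ is symmetric and hence scalar, so $u$ and $u'$ are linearly dependent. Thus $\uu u=u^\perp\cap\T_1$ for $u\neq0$. If $\dim\T_1\geq2$, the group of $\uu$ is therefore transitive on the spheres of $\T_1$.

In that case choose $X\in\q\setminus0$. It has an eigenvector with positive eigenvalue, which is not a multiple of $o_1$. Take a good $\xi\in\Pi$ that is nonzero on this eigenvector and on $\T_1$. The curve $\eta(t)=\xi\circ e^{tX}|_{\T_1}$ is analytic, so the line it spans extends smoothly through its zeros. Hence there is a smooth path $k(t)$ in the group of $\uu$, starting at $\Id$, with $\eta(t)(k(t)o_1)=0$. Then $\gamma(t)=e^{tX}k(t)$ contradicts (G2). This proves the claim.

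So $\uu$ kills $o_1$, and the map $v\mapsto X_v$ is $\uu$-equivariant. As $X_v$ is symmetric,
$$X_vw=\kappa\langle v,w\rangle o_1+c(v,w),\qquad\kappa=|o_1|^{-2},\quad c(v,w)\in V_i .$$
Since $[X_v,X_w]o_1=0$, the expression $\langle c(v,w),w'\rangle$ is a totally symmetric, $\uu$-invariant cubic form. Let $\mathfrak a\subseteq\q\cong V_i$ be a maximal abelian subspace, of dimension $\rho$.

\textit{We claim that $\rho=1$.} For regular $a\in\mathfrak a$, the vector $c(a,a)$ is a multiple of the gradient of an invariant function, so it is orthogonal to $\uu a=\mathfrak a^\perp$. By polarization, $\mathfrak a$ preserves the $(\rho+1)$-dimensional space $\R o_1\oplus\mathfrak ao_1$. This space is spanned by the weight components of $o_1$, so there are $\rho+1$ of them. Write $o_1=z_0+\dots+z_\rho$, with weights $\lambda_0,\dots,\lambda_\rho$.

The map $a\mapsto(\lambda_k(a))_k$ is injective, and $\sum|z_k|^2\lambda_k(a)=\langle X_ao_1,o_1\rangle=0$. So $\exp\mathfrak a$ rescales the $z_k$ by arbitrary factors $t_k>0$ subject to $\prod t_k^{|z_k|^2}=1$. Take a good $\xi\in\Pi$ with all $\xi(z_k)\neq0$. The convex cone
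$$\Big\{(t_0,\dots,t_\rho)\ \Big|\ t_k>0,\ \sum\xi(z_k)t_k=0\Big\}$$
contains $(1,\dots,1)$ and has dimension $\rho$. If $\rho\geq2$, move from this point along a segment toward a nonzero boundary point of the cone, and rescale so that the product condition holds. Then some $t_k$ tends to infinity, which contradicts (G2).

Thus $\rho=1$, and the group of $\uu$ is transitive on the unit sphere of $V_i$. An invariant cubic form is then constant on the sphere and odd, so $c=0$. This gives (\ref{Xv}) with $\ell_i=\kappa\langle o_1,\cdot\rangle$, $q_i=\kappa o_1$ and $\ell_i(q_i)=\kappa>0$.
\end{proof}

\begin{lem}\label{lem9}
After rescaling the inner products, all noncompact factors $\h_i$ have the same $\ell_i=\ell$ and the same $q_i=q$.
\end{lem}

\begin{proof}
Let $i\neq j$ be two such indices. Since the factors commute, $\ell_i(q_j)=\ell_j(q_i)=0$. Let $S_i$ be the solution of $S_i''=\ell_i(q_i)S_i$ with $S_i(0)=0$ and $S_i'(0)=1$. For unit vectors $v\in V_i$ and $w\in V_j$, and for $\xi\in o^\perp$, put
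$$f_i(s)=\xi(v)S_i(s)+\xi(q_i)\int_0^sS_i ,$$
and define $f_j(t)$ in the same way with $w$. For $\gamma=e^{sX_v}e^{tX_w}$ and $u\in\T_0$, formula (\ref{Xv}) gives
$$\xi(\gamma u)=\xi(u)+\ell_i(u)f_i(s)+\ell_j(u)f_j(t),\qquad\xi(\gamma w)=f_j'(t).$$
In particular, $\xi(\gamma o)=f_i(s)+f_j(t)$.

Let $\xi$ be good and nonzero on both $V_i$ and $V_j$. Suppose that $\xi(q_j)\neq0$ and $\xi(q_i)\xi(q_j)\leq0$. Choose $w$ with $\xi(w)=0$, which is possible as $\dim V_j\geq2$, and choose $v$ with $\xi(v)\xi(q_j)<0$. Then $f_i(s)+f_j(t)=0$ has a smooth solution $s(t)\geq0$ for all $t\geq0$, and $\xi(\gamma w)=\xi(q_j)S_j(t)$ is unbounded. This contradicts (G2).

Suppose next that $\xi(q_i)=\xi(q_j)=0$, and choose $\xi(v)>0>\xi(w)$. Again we can solve $f_i(s)+f_j(t)=0$ for all $t\geq0$, and now $f_i\to\infty$. So (G2) forces $\ell_i=\ell_j$.

By symmetry in $i$ and $j$, every such $\xi$ satisfies one of the following:
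$$\xi(q_i)\xi(q_j)>0,\qquad\text{or}\qquad\xi(q_i)=\xi(q_j)=0\ \text{ and }\ \ell_i=\ell_j .$$
Applying (G1) with $y=q_i$ shows that $\ell_i=\ell_j$ and $q_j\in\R q_i+\R o$. The common covector $\ell$ kills $q_i$ and $q_j$ but not $o$, so $q_j\in\R q_i$. Likewise $q_i\in\R q_j$. If these vectors are nonzero, a good $\xi$ as above with $\xi(q_i)\neq0$ shows that $q_j$ is a positive multiple of $q_i$. Rescaling the inner product on $V_j$ makes them equal.
\end{proof}

\subsection{Proof of Lemma \ref{lem3}}

Let $\h_c$ be the sum of the compact factors $\h_i$. It is compact, so $\T=\T_c\oplus\T_f$, where $\T_c=\h_c\T$ and $\T_f$ is killed by $\h_c$. Let $\sigma_c$ be an $\h_c$-invariant positive definite form on $\T_c^*$. If there are no noncompact factors, let $\sigma_f$ be any positive definite form on $\T_f^*$.

Otherwise, let $V'\subseteq\T_f$ be the orthogonal sum of the $V_i$ that belong to noncompact factors. These factors commute with $\h_c$, so they preserve $\T_c$ and $\T_f$. By (\ref{Xv}) they map $\T_c$ into $V'\cap\T_c=0$. We have $\T_f=V'\oplus\T_{f,0}$ with $\T_{f,0}=\T_f\cap\T_0$. This last space contains $q$ and the $\T_f$-component $o_f$ of $o$, and $\ell(o_f)=1$.

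As $\T_{f,0}^*=\R\ell\oplus o_f^\perp$, there is a symmetric bilinear form $\sigma_0$ on $\T_{f,0}^*$ that is positive definite on $o_f^\perp$ and satisfies $\sigma_0(\ell,\xi)=-\xi(q)$. For $\xi=\xi'+\xi_0\in V'^*\oplus\T_{f,0}^*$ put
$$\sigma_f(\xi)=|\xi'|^2+\sigma_0(\xi_0,\xi_0).$$
By (\ref{Xv}), the derivative of $\sigma_f$ in the direction $\xi\circ X_v$ is
$$2\xi(q)\xi(v)+2\xi(v)\sigma_0(\ell,\xi_0)=0 .$$
So $\sigma_f$ is invariant under the noncompact factors.

In both cases, $\sigma=\sigma_f+\Lambda\sigma_c$ is $\h$-invariant for every $\Lambda$. On $o^\perp$ the form $\sigma_c$ is nonnegative, and $\sigma_f$ is positive definite on its kernel. So $\sigma$ is positive definite on $o^\perp$ for large $\Lambda$.

Extend $\sigma$ to a $\nabla^P$-parallel section of $S^2\T$ over $U$. Its restriction $\sigma^{ab}$ to $o^\perp=T^*U$ is positive definite near $x$. By the definition of $\nabla^P$, it satisfies
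$$\nabla_c\sigma^{ab}=\delta_c^a\nu^b+\delta_c^b\nu^a$$
for some vector field $\nu$. For a connection with a parallel volume form, a nondegenerate solution of this equation defines a metric $g^{ab}=\det(\sigma)\,\sigma^{ab}$ with the same unparametrized geodesics \cite{EM}. This is the required Riemannian metric. \qed

\section{Metrics with many projective vector fields}\label{sec4}

\subsection{Proof of Theorem \ref{thm2}}

It suffices to show that every nonempty open set $U$ can be shrunk so that (1) or (2) holds on it. We first shrink $U$ so that $\dim\p_x$ is constant, and so that the space of $\p_x$-invariant symmetric forms on $T_xM$ has constant dimension. These spaces then form smooth bundles.

Suppose that $\p_x$ is bounded for some $x\in U$. Choose a small transversal to the orbit through $x$, and a smooth family of $\p_s$-invariant inner products $g_s$ at its points $s$. The algebra $\p(F)$ acts on the bundle $S^2T^*M$. Since $\p_s$ fixes $g_s$, the orbit of $g_s$ projects locally diffeomorphically onto the orbit of $s$. Near $g_x$ these orbits sweep out the graph of a $\p(F)$-invariant Riemannian metric. This is (1).

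Otherwise $\p_x$ is unbounded on all of $U$, and Lemma \ref{lem1} applies. If $W$ vanishes identically, then $F$ is projectively flat on $U$. If not, we shrink $U$ so that $W$ vanishes nowhere, and apply Lemmas \ref{lem2} and \ref{lem3}. In both cases (2) holds. \qed

\subsection{Randers metrics and proof of Theorem \ref{thm1}}

By Theorem \ref{thm2} we need only consider a neighborhood on which $\p(F)$ consists of Killing fields of a Riemannian metric $g$. Let $x$ be a point in it at which some field of $\p(F)$ is nonzero; such points are dense. The isotropy algebra embeds into $\mathfrak{so}(n)$, and
$$\dim\p_x\geq\dim\p(F)-n>\tfrac{(n-1)(n-2)}2 .$$
By the theorem of Montgomery and Samelson \cite{MS}, it follows that $\p_x=\mathfrak{so}(n)$ if $n\neq4$. For $n=4$ the only other subalgebra of dimension at least $4$ is $\mathfrak u(2)$. Both act irreducibly, so $\p(F)$ is transitive near $x$.

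The sprays of $F$ and $g$ differ by a vertical vector field. Let $Z(y)$ be its component orthogonal to $y$. It is invariant under $\p(F)$, so $Z(y)$ is fixed by the stabilizer of $y$ in $\p_x$.

If $\p_x=\mathfrak{so}(n)$, this gives $Z=0$, and $F$ is projectively equivalent to $g$.

If $\p_x=\mathfrak u(2)$, then $\dim\p(F)=8$, and there is an invariant orthogonal almost complex structure $J$ near $x$. The covariant derivative of $J$ is a tensor of odd order that is invariant under $-\Id\in U(2)$, so it vanishes. Hence $g$ is K\"ahler, and by transitivity its holomorphic sectional curvature is constant. Invariance also gives $Z(y)=k|y|Jy$ for a constant $k$. So the geodesics of $F$ are the magnetic geodesics of a constant multiple of the K\"ahler form.

If $k=0$, they are the geodesics of $g$. If $k\neq0$, choose a primitive $\beta$ of that multiple with $\beta_x=0$. Then $\sqrt g+\beta$ is a Randers metric near $x$ with these geodesics, as in \cite{Lang}. This proves the first part of Theorem \ref{thm1}. The exceptional case does occur, since the eight-dimensional algebra of holomorphic Killing fields of a complex space form preserves its magnetic geodesics.

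For the last statement, let $\psi$ be a Minkowski norm on $\R^2$ that is even in each variable. We take it $C^2$-close to the Euclidean norm on the unit circle, and equal to it near both axes but not everywhere. On $\R\times\R^{n-1}$ put
$$F=\psi\big(\dot t,\ e^t|\dot z|\big).$$
This is a reversible Finsler metric. It is preserved by the Euclidean motions of $\R^{n-1}$ and by the maps $(t,z)\mapsto(t+s,e^{-s}z)$. So $\dim\p(F)\geq\frac{n(n-1)}2+1$.

Suppose that on some open set $F$ is projectively equivalent to $\sqrt g+\beta$, where $\beta=0$ is allowed. By reversibility and linearity of the Euler--Lagrange equations, the geodesics are then those of $g$. The planes parallel to the $(t,z_1)$-plane are totally geodesic, so the equation for the geodesics $z_1(t)$ in them must be polynomial in $z_1'$. With $f(w)=\psi(1,w)$ and $w=e^tz_1'$, this equation is
$$z_1''=-e^{-t}\Big(w+\frac{f'(w)}{f''(w)}\Big).$$
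So $f'/f''$ is a polynomial. It equals $w(1+w^2)$ near $w=0$, hence everywhere. Integration gives $f=\sqrt{1+w^2}$, contrary to the choice of $\psi$. The first part of the theorem now shows that $\dim\p(F)=\frac{n(n-1)}2+1$. \qed

\subsection{Proof of the Corollary}

We have $n^2-3n+5>\frac{n(n-1)}2+1$ for all $n\geq3$, and $n^2-3n+5=9$ for $n=4$. So if $\dim\p(F)\geq n^2-3n+5$, Theorem \ref{thm1} shows that $F$ is locally projectively equivalent to a Riemannian metric on an open dense set.

If the inequality is strict, these Riemannian metrics have constant curvature by \cite{KM}. Then the Douglas and Weyl tensors of $F$ vanish on a dense set, hence everywhere, and $F$ is projectively flat. The bound is attained by $S^2\times\R^{n-2}$. \qed

\end{document}
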